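\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb P}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defs}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title{Contact with asymptotic lines and the valency of a line on a smooth surface in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $d\ge 3$, the largest number of lines on a smooth complex surface of degree $d$ in $\PP^3$ which can meet one given line of the surface. It is $d^2+d$ for even $d$ and $d^2+d-2$ for odd $d$, except that for $d=5$ it is $29$. The question was open for $d\ge 6$, and the value for quintics exceeds by one the bound stated in the literature. The proof measures the contact of the surface with the second asymptotic line at each point of the given line, and follows this contact into the parabolic points.
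\end{abstract}

\noindent MR Classification: 14N10, 14J25, 14N20, 53A20

\section{Introduction}

This article concerns configurations of lines on a smooth surface $X\subset\PP^3$ of degree $d\ge 3$ over the complex numbers. The number of lines on $X$ is finite. Upper bounds for it go back to Salmon, Clebsch and Segre \cite{Segre}; see \cite{BR} for the history, \cite{BS,YZ} for surfaces with many lines, and \cite{PRS} for positive characteristic. Since Segre's paper, a basic step in the study of these configurations has been to count the lines which meet a given one.

\medskip\noindent
\textbf{\small Valency.} The \emph{valency} $v(L)$ of a line $L\subset X$ is the number of other lines on $X$ which meet $L$. We write $\nu(d)$ for the largest valency of a line on any smooth surface of degree $d$.

\medskip
Classically $\nu(3)=10$. Segre divided lines into two kinds (see \S\ref{ss:order}) and showed that $v(L)\le 8d-14$ for a line of the first kind. Lines of the second kind are more delicate. Segre asserted that $\nu(4)=18$, and Rams and Sch\"utt \cite{RS4} showed that in fact $\nu(4)=20$. In \cite{RS5} they went on to quintics and stated that $\nu(5)=28$. As far as we know, $\nu(d)$ has not been determined for any $d\ge 6$. We determine it in all degrees.

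\begin{theorem}\label{th:main}
For $d\ge 3$,
\[
\nu(d)=\begin{cases} d^2+d & \text{if $d$ is even},\\ d^2+d-2 & \text{if $d$ is odd and $d\neq 5$},\\ 29 & \text{if $d=5$}.\end{cases}
\]
\end{theorem}

The last value contradicts the bound $28$ of \cite{RS5}. It is attained by the line $y=z=0$ on the general member of the pencil
\begin{equation}\label{eq:quintic}
xy(x^3+2w^3)-wz(2x^3+w^3)-4yz(x^3-w^3)+b\,(y^3-z^3)(xy+wz-yz)=0 .
\end{equation}
The $29$ lines and the smoothness are verified by hand in \S\ref{ss:quintic}. Our proofs use no result of \cite{RS4,RS5}.

The method has features in common with the study of vertex curves by Giblin, Reeve and Uribe-Vargas \cite{GRU}, from which we take the term `reduced contact function'. They treat separately the two branches in which a surface meets its tangent plane. They divide the contact function of a test curve by the factor which is present automatically, detect special points by the coefficients of this reduced contact function, and make a separate analysis at the parabolic points, where the two branches come together. For us one branch is the line $L$, and the test curve is the tangent line to the other branch. The idea of bounding $v(L)$ by the zeros of a rational function on $L$ built from this tangent line is due to Segre for lines of the first kind, and was developed by Rams and Sch\"utt \cite{RS5}. What we add is an estimate for the poles of this function which is valid in every degree and at every parabolic point, together with the examples of \S\ref{ss:even} and \S\ref{ss:quintic}.

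The plan is as follows. In \S\ref{s:contact} we define the contact order of $L$ and express $v(L)$ as a degree plus a sum of local terms. These terms are estimated in \S\ref{s:transverse} and \S\ref{s:tangential}, according as the second asymptotic line stays transverse to $L$ or tends to $L$. In \S\ref{s:bounds} we add up the estimates and describe the extremal configurations. In \S\ref{s:examples} we construct surfaces attaining the bounds, and \S\ref{s:further} lists some remaining questions.

\section{The contact function along a line}\label{s:contact}

We use coordinates $(x:w:y:z)$ in which $L$ is the line $y=z=0$. Then $X$ has an equation
\[
F=y\,f(x,w)+z\,g(x,w)+(\text{terms of degree at least $2$ in $y,z$})=0 .
\]
The forms $f,g$ have degree $d-1$, and they have no common zero because $X$ is smooth along $L$.

\subsection{The Gauss map and the contact order}\label{ss:order}

The tangent plane to $X$ at $p\in L$ is $z=\gamma(p)y$, where $\gamma=-f/g:L\to\PP^1$ has degree $d-1$. Let $r_p$ be the ramification index of $\gamma$ at $p$. By the Riemann--Hurwitz formula,
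\begin{equation}\label{eq:RH}
\sum_{p\in L}(r_p-1)=2d-4 .
\end{equation}
The points with $r_p\ge 2$ are the parabolic points of $X$ on $L$.

A plane through $L$ cuts $X$ in $L$ and a \emph{residual curve} of degree $d-1$. The residual curve in $T_pX$ has intersection number $r_p$ with $L$ at $p$. If $r_p=1$ it is therefore smooth at $p$ and transverse to $L$. Its tangent line $A_p$ is the second asymptotic line of $X$ at $p$, and it has at least $3$-point contact with $X$.

\medskip\noindent
\textbf{\small Contact order.} The \emph{contact order} $k$ of $L$ is the least order of contact of $A_p$ with $X$ at $p$, taken over the points with $r_p=1$.

\medskip
Only finitely many of the lines $A_p$ lie on $X$, so $3\le k\le d$. Segre's lines of the first kind are those with $k=3$.

Represent a point with $r_p=1$ by a vector $p=(x,w,0,0)$. The line $A_p$ is spanned by $p$ and a vector $a=(a_1,a_2,g(p),-f(p))$, which is unique up to adding a multiple of $p$. The numbers $a_1,a_2$ are subject to one linear equation, so they can be chosen to depend rationally on $p$. Define $\Phi(p)$ by
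\[
F(p+ta)=\Phi(p)\,t^k+O(t^{k+1}).
\]
Adding a multiple of $p$ to $a$ does not change $\Phi(p)$. If $p$ is multiplied by $\mu$ we may multiply $a$ by $\mu^{d-1}$, and then $\Phi(p)$ is multiplied by $\mu^{d-k+k(d-1)}$. So $\Phi$ is a nonzero homogeneous rational function of degree $d+k(d-2)$, and
\begin{equation}\label{eq:degree}
\sum_{p\in L}\ord_p\Phi=d+k(d-2),
\end{equation}
where poles count negatively.

\begin{defs}
Let $n_p$ be the number of lines on $X$, other than $L$, which pass through $p\in L$. The \emph{excess} at $p$ is $\eps_p=n_p-\ord_p\Phi$.
\end{defs}

Since $v(L)=\sum n_p$, equation \eqref{eq:degree} gives
\begin{equation}\label{eq:valency}
v(L)=d+k(d-2)+\sum_{p\in L}\eps_p .
\end{equation}

\subsection{The reduced contact function}\label{ss:reduced}

Fix any point $p\in L$, and put
\[
r=r_p,\qquad j=k-1\ge 2 .
\]
Linear changes of $(x,w)$ and of $(y,z)$ alter $\Phi$ only by a constant factor. We may therefore assume that $p$ is the origin of the chart $w=1$ and that $T_pX$ is the plane $z=0$. Near $p$ the surface has Monge form
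\[
z=y\,u(x,y),\qquad u(x,0)=\gamma(x),\qquad \ord_0\gamma=r,
\]
with $u$ holomorphic, and $F$ is a unit times $z-yu$.

For small $s\ne 0$, the second asymptotic line at $(x,y,z)=(s,0,0)$ is
\[
t\mapsto \bigl(s+\rho(s)t,\ t,\ \gamma(s)t\bigr),\qquad \rho(s)=-\frac{u_y(s,0)}{\gamma'(s)} .
\]
The restriction of $yu-z$ to this line has a factor $t$, contributed by the branch $L$. Removing it, we obtain the \emph{reduced contact function}
\begin{equation}\label{eq:reduced}
u\bigl(s+\rho(s)t,\,t\bigr)-\gamma(s)=\varphi(s)\,t^{j}+O(t^{j+1}).
\end{equation}
The coefficients of this series in $t$ are meromorphic at $s=0$. We have $\Phi=-g^{k+1}\varphi$ and $g(p)\neq0$, so $\ord_p\Phi=\ord_0\varphi$.

A line on $X$ through $p$ lies in the plane $z=0$. If it is not $L$ then it has an equation $x=cy$, and $x-cy$ divides $u$. Hence
\begin{equation}\label{eq:factors}
\prod_{i=1}^{n_p}(x-c_iy)\ \text{ divides }\ u,\qquad\text{and in particular } n_p\le r .
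\end{equation}

\medskip\noindent
\textbf{\small Transverse and tangential points.} We call $p$ \emph{transverse} if $\rho$ is holomorphic at $0$, and \emph{tangential of order $e\ge1$} if $\rho$ has a pole of order $e$. At a tangential point the second asymptotic line tends to $L$. Every point with $r=1$ is transverse.

\section{The excess at a transverse point}\label{s:transverse}

\begin{lemma}\label{lem:transverse}
At a transverse point, $\eps_p\le n_p\le r$. If moreover $r<j$ then $\eps_p\le 0$.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:reduced} is holomorphic in $(s,t)$, so $\varphi$ is holomorphic. The first assertion now follows from \eqref{eq:factors}.

Let $r<j$. By \eqref{eq:reduced}, the terms of lowest degree in $u(s+\rho(s)t,t)$ are a nonzero multiple of $s^r$. The substitution $(x,y)=(s+\rho(s)t,t)$ is a local change of coordinates, so the terms of lowest degree in $u$ are a nonzero multiple of $(x-\rho(0)y)^r$. Thus the only line through $p$ on which $u$ can vanish is $x=\rho(0)y$. If it does vanish there, then putting $s=0$ in \eqref{eq:reduced} gives $\varphi(0)=0$. In both cases $n_p\le\ord_0\varphi$.
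\end{proof}

\section{The excess at a tangential point}\label{s:tangential}

At a tangential point $\varphi$ may have a pole. We show that a high contact order forces $\gamma$ to be highly ramified there, and that this limits the pole and the number of lines through the point together.

\begin{lemma}\label{lem:tangential}
Let $p$ be tangential of order $e$, and put $m=\lfloor r/(e+1)\rfloor$.
\begin{enumerate}
\item[(a)] We have $r-1\ge e(j-1)$. In particular $r\ge j$.
\item[(b)] If $m\ge j$ then $\eps_p\le r$.
\item[(c)] If $m<j$ then $n_p\le r-(e+1)m$ and
\[
\eps_p\le n_p+(e+1)j-r\le (e+1)(j-m).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rho(s)=\alpha s^{-e}+\cdots$ with $\alpha\ne0$. Give $x$ weight $1$ and $y$ weight $e+1$, and let
\[
u_0=\sum_{0\le i\le W/(e+1)}b_i\,x^{W-(e+1)i}y^i\neq 0
\]
be the part of $u$ of lowest weight $W$. Since $x^r$ occurs in $u$ we have $W\le r$. The coefficient $b_0$ is that of $s^W$ in $\gamma(s)$, so $b_0\ne 0$ exactly when $W=r$.

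Put $t=s^{e+1}\tau$. Then $s+\rho(s)t=s\,(1+s^e\rho(s)\tau)$, so $u(s+\rho(s)t,t)$ is holomorphic in $(s,\tau)$, and \eqref{eq:reduced} becomes
\[
s^W\bigl(u_0(1+\alpha\tau,\tau)+O(s)\bigr)=\gamma(s)+s^{(e+1)j}\varphi(s)\,\tau^j+O(\tau^{j+1}).
\]
The coefficient of $\tau^j$ gives
\begin{equation}\label{eq:ordphi}
\ord_0\varphi\ge W-(e+1)j ,
\end{equation}
and the lower coefficients give $u_0(1+\alpha\tau,\tau)\equiv b_0 \pmod{\tau^j}$. Let $\sigma=\alpha\tau$ and take $q=\sigma/(1+\sigma)^{e+1}$ as a local parameter in place of $\tau$. After division by $(1+\sigma)^W$ the congruence reads
\begin{equation}\label{eq:congruence}
\sum_{0\le i\le W/(e+1)} b_i\alpha^{-i}q^i\equiv b_0\,(1+\sigma)^{-W}\pmod{q^j}.
\end{equation}

Suppose first that $W<r$. Then $b_0=0$, so $b_i=0$ for all $i<j$. As $u_0\neq 0$ this forces $W\ge(e+1)j$. Hence $r>(e+1)j$, so (a) holds and $m\ge j$. By \eqref{eq:ordphi} we have $\ord_0\varphi\ge0$, and (b) follows from \eqref{eq:factors}.

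Suppose now that $W=r$, so that $b_0\ne0$. We use Lagrange inversion \cite[\S5.4]{Stanley}: if $\sigma=q\,\psi(\sigma)$ with $\psi(0)\neq0$, then for $i\ge1$ the coefficient of $q^i$ in a power series $H(\sigma)$ is $1/i$ times the coefficient of $\sigma^{i-1}$ in $H'\psi^i$. It gives
\[
(1+\sigma)^{-r}=\sum_{i\ge 0}h_iq^i,\qquad h_0=1,\qquad h_i=-\frac ri\binom{(e+1)i-r-1}{i-1}\quad(i\ge 1).
\]
The binomial coefficient vanishes exactly when its upper entry lies between $0$ and $i-2$. Therefore
\begin{equation}\label{eq:gap}
h_i=0\iff \frac r{e+1}<i<\frac re .
\end{equation}
For $i=\lceil r/e\rceil$ we have $h_i\ne0$, while the left side of \eqref{eq:congruence} has no term in $q^i$. So $\lceil r/e\rceil\ge j$, that is $r>e(j-1)$, which is (a).

If $m\ge j$ then $\ord_0\varphi\ge0$ by \eqref{eq:ordphi}, and (b) follows as before. If $m<j$ then \eqref{eq:congruence} and \eqref{eq:gap} give $b_m=\alpha^m b_0h_m\ne0$. So the highest power of $x$ dividing $u_0$ is $x^{r-(e+1)m}$. The part of lowest weight of each factor $x-c_iy$ in \eqref{eq:factors} is $x$, so $x^{n_p}$ divides $u_0$. Thus $n_p\le r-(e+1)m$, and together with \eqref{eq:ordphi} this proves (c).
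\end{proof}

\begin{rem}
Let $r=j$, so that $e=1$. Then \eqref{eq:congruence} determines $u_0$ up to a constant factor. It is the Dickson polynomial $\beta_1^j+\beta_2^j$, where $\beta_1+\beta_2=x$ and $\beta_1\beta_2=\alpha y$. This is divisible by $x$ exactly when $j$ is odd, which is the source of the parity in Theorem~\ref{th:main}.
\end{rem}

We collect the estimates for the two types of point.

\begin{prop}\label{prop:local}
Let $p$ be any point of $L$.
\begin{enumerate}
\item[(a)] If $r<j$ then $\eps_p\le0$.
\item[(b)] If $r=j$ then $\eps_p\le 2\lceil j/2\rceil$.
\item[(c)] In all cases $\eps_p\le (r-1)\,\dfrac{j+1}{j-1}$.
\item[(d)] If $j=2$ then $\eps_p\le 2(r-1)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $r<j$ then $p$ is transverse by Lemma~\ref{lem:tangential}(a). Lemma~\ref{lem:transverse} gives (a), and (c) and (d) follow in this case.

Let $r\ge j$. If $\eps_p\le r$ then (b), (c) and (d) hold, because $r/(r-1)\le j/(j-1)\le 2$. By the two lemmas it remains to consider a tangential point with $m<j$.

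If $r=j$ then $e=1$ and $m=\lfloor j/2\rfloor$, so $\eps_p\le 2(j-m)=2\lceil j/2\rceil$. This is (b). For (c) we use $n_p\le r-(e+1)m\le e$ and $r\ge e(j-1)+1$:
\[
\eps_p\le e+(e+1)j-r\le 2e+j-1\le e(j+1)\le (r-1)\,\frac{j+1}{j-1}.
\]
Finally, if $j=2$ then $r\ge e+1$, so $m=1$ and $\eps_p\le e+1\le r\le 2(r-1)$.
\end{proof}

\section{Bounds for the valency}\label{s:bounds}

\subsection{The bound for each contact order}

\begin{theorem}\label{th:order}
Let $L$ be a line of contact order $k$ on a smooth surface of degree $d\ge3$.
\begin{enumerate}
\item[(a)] In all cases $v(L)\le d+(d-2)\dfrac{k^2}{k-2}$.
\item[(b)] If $k=d$ then $v(L)\le d^2+d$ for even $d$, and $v(L)\le d^2+d-2$ for odd $d$.
\item[(c)] {\rm (Segre)} If $k=3$ then $v(L)\le 8d-14$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:local}(c) and \eqref{eq:RH} we have $\sum\eps_p\le(2d-4)k/(k-2)$. Inserting this in \eqref{eq:valency} gives (a). In the same way, (c) follows from Proposition~\ref{prop:local}(d).

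If $k=d$ then $r_p\le d-1=j$ at every point, and by \eqref{eq:RH} equality holds at no more than two points. Proposition~\ref{prop:local}(a),(b) gives
\[
v(L)\le d(d-1)+4\Bigl\lceil \frac{d-1}2\Bigr\rceil ,
\]
which is (b).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:main}]
For $d=3$ we have $k=d$, and the bound is $10$. For $d=4$ the contact orders $3,4$ give the bounds $18,20$. For $d=5$ the contact orders $3,4,5$ give the bounds $26,29,28$.

Let $d\ge 6$. The case $k=d$ is Theorem~\ref{th:order}(b). For $k=3$ we have $8d-14<d^2+d-2$. The function $k^2/(k-2)$ increases for $k\ge4$, so for $4\le k\le d-1$ we have
\[
v(L)\le d+\frac{(d-2)(d-1)^2}{d-3}=d^2+2+\frac4{d-3}<d^2+d-2 . \qedhere
\]
\end{proof}

The lower bound is proved in \S\ref{s:examples}.

\subsection{Split planes and extremal lines}

Call a plane \emph{split} if it cuts $X$ in $d$ distinct lines. The upper bound just proved is less than $(d+3)(d-1)$ in every degree. So \emph{a line on a smooth surface of degree $d$ lies in at most $d+2$ split planes}. By \S\ref{ss:odd} this is sharp for every $d$.

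\begin{prop}
Let $d\ne5$, and suppose that $v(L)$ has the value given in Theorem~\ref{th:main}. Then $k=d$, and $\gamma$ is totally ramified at two points and unramified elsewhere. Exactly $d+2$ planes through $L$ are split. They contain all the lines of $X$ meeting $L$ if $d$ is odd, and all but two of them if $d$ is even.
\end{prop}

\begin{proof}
The preceding proof shows that $k=d$, and that there are two points with $r=d-1$ and $\eps_p=2\lceil (d-1)/2\rceil$. By \eqref{eq:RH} there is no other ramification. If such a point is transverse, Lemma~\ref{lem:transverse} shows that $d$ is odd and $n_p=d-1$, so its tangent plane is split. If it is tangential, Lemma~\ref{lem:tangential}(c) shows that $n_p=1$ for even $d$ and $n_p=0$ for odd $d$.

In any other plane through $L$, let $\eta=0$ be an equation of $L$ and $R=0$ one of the residual curve. This curve meets $L$ at $d-1$ distinct points, where its tangent lines $\ell_i=0$ have contact at least $d-1$ with it. Scale $R$ so that $R=\prod\ell_i$ on $L$. If $R\neq\prod\ell_i$, write $R-\prod\ell_i=\eta^aR_1$ with $a\ge1$ and $R_1$ not divisible by $\eta$. If $a<d-1$, restriction to the lines $\ell_i=0$ shows that $R_1$ vanishes at all $d-1$ points. Since $\deg R_1<d-1$, this is a contradiction. Hence $R=\prod\ell_i+c\,\eta^{d-1}$ for a constant $c$.

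A linear component of $R$ must be one of the $\ell_i$, and then $c=0$. So the plane is either split or contains no line of $X$ other than $L$. Since $d^2+d-2=(d+2)(d-1)$, the result follows.
\end{proof}

\section{Surfaces on which the bounds are attained}\label{s:examples}

In all the examples $L$ is the line $y=z=0$.

\subsection{Odd degree}\label{ss:odd}

The surface
\[
y(x^{d-1}+y^{d-1})=z(w^{d-1}+z^{d-1})
\]
belongs to a classical family (see \cite[\S3]{BS}), and it is smooth because each side has distinct roots. The residual curve in the plane $z=\lambda y$ is
\[
x^{d-1}-\lambda w^{d-1}+(1-\lambda^d)\,y^{d-1}=0 .
\]
So the $d$ planes with $\lambda^d=1$ are split, as are the planes $z=0$ and $y=0$. Thus $v(L)\ge (d+2)(d-1)$ in every degree. This proves Theorem~\ref{th:main} for odd $d\neq 5$.

\subsection{Even degree}\label{ss:even}

Let $d\ge 4$ be even and put $n=d-1$. Let $P$ and $Q$ be the sums of the $n$th powers of the roots of the cubics
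\[
\beta^3-w\beta^2+xz\,\beta-yz^2\qquad\text{and}\qquad \beta^3-x\beta^2+yw\,\beta-y^2z
\]
respectively. They are forms of degree $n$, and they are exchanged by the involution $x\leftrightarrow w$, $y\leftrightarrow z$. For a form $h(y,z)$ of degree $d-2$ put
\[
F_h=yQ-zP+yz\,h(y,z).
\]

\begin{prop}
For general $h$ the surface $F_h=0$ is smooth, and $v(L)\ge d^2+d$.
\end{prop}

\begin{proof}
\emph{Split planes.} For $z\ne0$ write
\[
c(s)=zs^3-ws^2+xs-y=z(s-\alpha_1)(s-\alpha_2)(s-\alpha_3).
\]
The roots of the two cubics above are the numbers $z\alpha_i$ and the numbers $z\alpha_i\alpha_l$ $(i<l)$ respectively. Since $n$ is odd,
\[
\prod_{s^n=\lambda}c(s)=z^n\prod_{i=1}^3(\lambda-\alpha_i^n)=z^n\lambda^3-P\lambda^2+Q\lambda-y^n .
\]
Hence on the plane $z=\lambda y$, with $\lambda\ne0$, we have
\[
\lambda F_h=y\Bigl(\,\prod_{s^n=\lambda}c(s)+\bigl(1-\lambda^{d+2}+\lambda^2h(1,\lambda)\bigr)y^n\Bigr).
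\]
The $n$ lines $c(s)=0$ in this plane meet $L$ at the distinct points $x=sw$. The polynomial $1-\lambda^{d+2}+\lambda^2h(1,\lambda)$ has $d+2$ distinct nonzero roots for $h=0$, and so also for general $h$. These roots give $d+2$ split planes.

\emph{Two more lines.} On the plane $z=0$ we have $F_h=yQ$ and $Q=\beta_1^n+\beta_2^n$, where $\beta_1+\beta_2=x$ and $\beta_1\beta_2=yw$. So on this plane
\begin{equation}\label{eq:dickson}
Q=x\prod_{i=1}^{(n-1)/2}\Bigl(x^2-4\sin^2\frac{\pi i}{n}\;yw\Bigr).
\end{equation}
Thus the line $x=z=0$ lies on the surface. By symmetry so does $w=y=0$, and $v(L)\ge(d+2)(d-1)+2=d^2+d$.

\emph{Smoothness.} Along $L$ we have $f=x^n$ and $g=-w^n$, so the surface is smooth there. Where $yz\ne0$ the linear system spanned by the $F_h$ has no base points, so the general surface is smooth there by Bertini's theorem. A singular point with $z=0$ and $y\ne0$ must be a singular point of the curve \eqref{eq:dickson}, hence equal to $(0:0:1:0)$. At this point $\partial F_h/\partial z$ equals $h(1,0)$ plus a constant independent of $h$, so it is nonzero for general $h$. The plane $y=0$ is treated by symmetry.
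\end{proof}

This proves Theorem~\ref{th:main} for even $d$.

\subsection{A quintic with a line of valency 29}\label{ss:quintic}

Write the pencil \eqref{eq:quintic} as $X_b: F_0+bG=0$, where
\begin{align*}
F_0&=xy(x^3+2w^3)-wz(2x^3+w^3)-4yz(x^3-w^3),\\
G&=(y^3-z^3)(xy+wz-yz).
\end{align*}
Let $\omega$ be a primitive cube root of unity. Each $X_b$, and the surface $G=0$, is invariant under
\begin{equation}\label{eq:symm}
(x,w,y,z)\mapsto(\omega x,\omega^2w,\omega^2y,\omega z)\qquad\text{and}\qquad (x,w,y,z)\mapsto(w,x,z,y).
\end{equation}

\begin{prop}
For $b\ne0,-4$, the surface $X_b$ contains $29$ distinct lines which meet $L$ and differ from it.
\end{prop}

\begin{proof}
On the plane $z=\lambda y$ we have $F_0+bG=y\bigl(R+b(1-\lambda^3)y^3M\bigr)$, where
\[
R=x(x^3+2w^3)-\lambda w(2x^3+w^3)-4\lambda y(x^3-w^3),\qquad M=x+\lambda w-\lambda y .
\]
Five lines are found by inspection. They are $x=z=0$, $\ w=y=0$, and the three lines $x=\lambda w$, $z=\lambda y$ with $\lambda^3=1$.

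For the point $x=sw$ of $L$, put $T=s^3$ and $\Delta=2T+1$. Its tangent plane is given by
\[
\lambda=\gamma(s)=\frac{s(T+2)}{\Delta},\qquad\text{and}\qquad \gamma'(s)=\frac{2(T-1)^2}{\Delta^2},\qquad 1-\lambda^3=-\frac{(T-1)^3(T+1)}{\Delta^3}.
\]
So a finite value $\lambda$ with $\lambda^3\ne1$ comes from four distinct finite values of $s$, each with $T\ne\pm1$ and $\Delta\ne0$. For each of them consider, in the plane $z=\lambda y$, the line
\[
x=sw+\rho y,\qquad \rho=\frac{2\lambda\Delta}{T-1}.
\]
Substitute this in $R$, with $w=1$. Using $s-\lambda=s(T-1)/\Delta$ and $4s-2\lambda=6sT/\Delta$, we find that the constant term vanishes and that the coefficients of $y,y^2,y^3,y^4$ are
\begin{align*}
\frac{2(T-1)^2}{\Delta}\rho-4\lambda(T-1)&=0, &
6s(s-\lambda)\rho^2-12\lambda s^2\rho&=0,\\
(4s-2\lambda)\rho^3-12\lambda s\rho^2&=\frac{12\lambda s\rho^2}{T-1}, &
\rho^4-4\lambda\rho^3&=\frac{6\lambda\rho^3}{T-1}.
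\end{align*}
On the line we therefore have
\[
R=\frac{6\lambda\rho^2}{T-1}\,y^3(2sw+\rho y),\qquad M=\frac{3(T+1)}{2\Delta}\,(2sw+\rho y),
\]
so that
\[
R=\frac{16\lambda^3\Delta^3}{(T-1)^3(T+1)}\,y^3M=-\frac{16\lambda^3}{1-\lambda^3}\,y^3M .
\]
Hence all four lines lie on $X_b$ provided that
\[
b\,(1-\lambda^3)^2=16\lambda^3 .
\]
This is a quadratic equation for $\lambda^3$ with discriminant $64(b+4)$, and for $b\neq 0$ neither $0$ nor $1$ is a root. So for $b\ne0,-4$ we obtain six split planes, different from the planes containing the first five lines. This gives $6\cdot4+5=29$ lines.
\end{proof}

\begin{prop}
For all but finitely many $b$ the surface $X_b$ is smooth.
\end{prop}

\begin{proof}
Every $X_b$ is smooth along $L$, since $x(x^3+2w^3)$ and $w(2x^3+w^3)$ are coprime. By Bertini's theorem, for all but finitely many $b$ the singular points of $X_b$ lie on the base curve $F_0=G=0$. The surface $G=0$ consists of three planes through $L$ and a smooth quadric containing $L$. We check two facts.

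\emph{(i) The form $F_0$ cuts on each component of $G=0$ a curve which is reduced away from $L$.} By \eqref{eq:symm} we need consider only one of the planes, say $z=y$. There
\[
F_0=y\,(x-w)K,\qquad K=(x-w)^2(x+w)-4y(x^2+xw+w^2).
\]
The cubic $K$ is irreducible, being linear in $y$ with coprime coefficients.

The part $y\ne0$ of the quadric is parametrized by $y=1$, $z=\lambda$, $x=\lambda(1-w)$. There
\[
F_0=-3\lambda\bigl(\lambda^3(1-w)^3(1+w)+w^3(w-2)\bigr).
\]
A repeated factor of the bracket would divide its derivative with respect to $\lambda$, but none of $\lambda$, $1-w$, $1+w$ divides the bracket. So this polynomial has no repeated factor. The rest of the quadric consists of $L$ and the line $w=y=0$. The second symmetry in \eqref{eq:symm} takes this last line to the reduced component $\lambda=0$.

\emph{(ii) The surfaces $F_0=0$ and $G=0$ have no common singular point.} Away from $L$, the singular points of $G=0$ lie on three lines permuted by \eqref{eq:symm}. One of them is $z=y=x+w$. On it $K=-3y^3$, so $F_0=-3y^4(x-w)$, and the only zero of $F_0$ away from $L$ is simple.

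Now let $q$ be a singular point of $X_b$ on the base curve, so that $q\notin L$ and $dF_0=-b\,dG$ at $q$. By (ii) we have $dG\ne0$ at $q$, so $q$ determines $b$. Also $q$ is a singular point of one of the curves in (i), and these have only finitely many singular points away from $L$. So only finitely many values of $b$ can occur.
\end{proof}

Thus $\nu(5)\ge29$, and the proof of Theorem~\ref{th:main} is complete. By Theorem~\ref{th:order}, the line $L$ in this example has contact order $4$. Quintics are the only case in which the largest valency is attained with $k<d$.

\section{Further investigations}\label{s:further}

We have not improved the known bounds for the total number of lines on $X$, and its maximum remains unknown for $d\ge5$. Nor have we examined whether the other results of \cite{RS5} are affected by the change from $28$ to $29$. It would be interesting to count all the lines on the members of the pencil \eqref{eq:quintic} and to compare them with the quintics of \cite{YZ}. We do not know the largest valency for each fixed contact order, or the largest number of real lines which can meet a real line on a real surface.

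\end{document}
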